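\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\lattice}{\mathcal L}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vor}{Vor}

\title{Sharp Tails and Factors for\\ Multicolour Poisson Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent Poisson processes of several colours on $\R^d$ are to be
partitioned, invariantly under translations, into families whose colour
compositions come from a given finite list. Amir, Angel and Holroyd showed
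that the best tail of the typical family diameter is either a power law or
exponential in the volume. We sharpen both regimes. In the critical planar
case the optimal tail is of order $1/(r\sqrt{\log r})$. In the exponential
regime it is $e^{-ar^d+o(r^d)}$, with the same constant $a$ in the upper and
lower bounds. For matchings in pairs with $d\ge2$ we compute $a$.

For $d\ge2$ these tails are attained by deterministic functions (factors) of
the points. More generally, in these dimensions every invariant matching can
be replaced by a factor with the same tail up to constants.
\end{abstract}

\section{Introduction}

Holroyd, Pemantle, Peres and Schramm \cite{HPPS} asked how short the edges of
a translation-invariant matching of Poisson points can be. Amir, Angel and
Holroyd \cite{AAH} extended the question to many colours and to families of
any size. They left open the finer behaviour of the optimal tail, and whether
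it can be attained without extra randomness when $d\ge2$. We settle both
problems.

Let $\Pi=(\Pi_1,\dots,\Pi_q)$ be independent Poisson processes on $\R^d$, one
for each {\bf colour}, with intensity vector $\lambda\in(0,\infty)^q$. The
{\bf type} of a finite set of points is its vector of colour counts. Fix a
finite set $V=\{v^j\}\subset\N^q\setminus\{0\}$ of allowed types, which omits
at least one unit vector. A {\bf $V$-matching} is a partition of the points
into {\bf families} with types in $V$. A {\bf scheme} is a random
$V$-matching $\M$ whose joint law with $\Pi$ is translation-invariant. It is
a {\bf factor} if it is a measurable translation-equivariant function of
$\Pi$. Writing $\M(x)$ for the family of $x$, we define the {\bf typical
diameter} $X$ by
\[
\P^*(X>r)=\frac1{\sum_i\lambda_i}\,
\E\,\#\big\{\text{points }x\in[0,1)^d:\ \diam\M(x)>r\big\}.
\]

Let $\cone(V)$ and $\lattice$ be the convex cone and the additive group
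generated by $V$. By \cite[Theorem 1]{AAH}, schemes exist if and only if
$\lambda\in\cone(V)$, which we assume from now on. The problem is {\bf
critical} if $\lambda\in\partial\cone(V)$ and {\bf underconstrained}
otherwise. The same theorem gives the following bounds. In the critical case
with $d\le2$, some scheme has tail at most $Cr^{-d/2}$ and all schemes have
$\E^*X^{d/2}=\infty$. In all other cases, which we call the {\bf exponential
regime}, the best tail lies between $e^{-Cr^d}$ and $e^{-cr^d}$. Here is our
main result.

\begin{thm}\label{T:main}\leavevmode
\begin{enumerate}[label={\textup{(\roman*)}}]
\item If $\lambda\in\partial\cone(V)$ and $d=2$:

some factor scheme satisfies
\[
\P^*(X>r)\le\frac{C}{r\sqrt{\log r}}\qquad(r\ge2),
\]
and every scheme satisfies $\int_0^r\P^*(X>t)\,dt\ge c\sqrt{\log r}$ for
$r\ge2$.

\item If $\lambda\in\cone(V)^\circ$, or if $\lambda\in\partial\cone(V)$ and
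$d\ge3$:

there is a constant $a=a(d,\lambda,V)\in(0,\infty)$ such that every scheme
satisfies $\P^*(X>r)\ge e^{-ar^d-o(r^d)}$, and some scheme satisfies
\[
\P^*(X>r)=e^{-ar^d+o(r^d)}\qquad(r\to\infty).
\]
This scheme can be taken to be a factor if $d\ge2$, or if $d=1$ and
$\lattice=\Z^q$.
\end{enumerate}
\end{thm}

The restriction on factors in (ii) is necessary, since otherwise every factor
has $\E^*X=\infty$ \cite[Theorem 2]{AAH}. In the one remaining case, critical
with $d=1$, the analogue of (i) is already in \cite{AAH}: a factor has tail at
most $C/\sqrt r$, and the integrated tail is always at least $c\sqrt r$ for
large $r$.

The lower bound in (i) is in integrated form. It excludes any tail that is
$o(1/(r\sqrt{\log r}))$, and in particular the tail $C/(r\log r)$ asked about
in \cite{AAH}. It also decides all concave moments, because an increasing
concave function is a mixture of the functions $\min(\cdot,r)$, up to an
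additive constant. For such a function $\phi$, a scheme with
$\E^*\phi(X)<\infty$ exists exactly when
$\int_2^\infty\phi'(r)\,dr/(r\sqrt{\log r})<\infty$. Thus
$X/\log^\gamma(2+X)$ can have finite mean if and only if $\gamma>1/2$. Part
(ii) answers the question in \cite{AAH} about equal constants in the
exponent.

It was conjectured in \cite{AAH} that their tail bounds hold for factors when
$d\ge2$. This follows from Theorem~\ref{T:main}, and also from the following
general fact.

\begin{thm}[Removing randomness]\label{T:factor}
Let $d\ge2$. For every scheme, with typical diameter $X$, there is a factor
scheme whose typical diameter $X'$ satisfies
$\P^*(X'>r)\le C\,\P^*(X>cr)$ for all $r>0$. The constants depend only on
$d$, $\lambda$ and $V$.
\end{thm}

\paragraph{Matching in pairs.}
Call a type {\bf usable} if it has a positive coefficient in some expression
of $\lambda$ as a non-negative combination of $V$. Let $\omega_d$ be the
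volume of the unit ball.

\begin{thm}[Pairs]\label{T:pairs}
Suppose that $d\ge2$, that we are in the exponential regime, and that every
type in $V$ has two points. Write $i\sim j$ if $e_i+e_j$ is usable. Then
\[
a=\omega_d\min_i\sum_{j\sim i}\lambda_j .
\]
\end{thm}

Here are three examples.
\begin{enumerate}
\item {\bf One colour.} For $d\ge2$, a unit intensity Poisson process has a
factor matching in pairs with tail $e^{-(1+o(1))\omega_dr^d}$. On the
exponential scale, a point's partner is no more likely to be far away than
its nearest neighbour is.
\item {\bf Two colours.} The same holds for red-blue matching of two unit
intensity processes when $d\ge3$. When $d=2$, part (i) of
Theorem~\ref{T:main} applies.
\item {\bf Crowding.} Empty balls do not always determine $a$. Take
$V=\{(1,n),(0,1)\}$ and $\lambda=(1,2n)$. A ball of radius $r$ has no blue
point with probability $e^{-2n\omega_dr^d}$. But if it has more than
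$3\omega_d(2r)^d$ red points, while the concentric ball of radius $2r$ has a
typical number of blue points, then some family has diameter above $r$. So
$a$ is bounded uniformly in $n$.
\end{enumerate}

\paragraph{Earlier work.}
Factors with tail $Ce^{-cr^d}$ were constructed for one colour and $d\ge2$ in
\cite{HPPS}, and for two colours and $d\ge3$ by Tim\'ar \cite{T21}. The
latter proof combines an allocation of Mark\'o and Tim\'ar \cite{MT} with a
theorem of Bowen, Kun and Sabok \cite{BKS}. Planar factors with power-law
tails appear in \cite{T09}. Tails comparable to the probability of an empty
ball, up to a constant in the exponent, have been obtained for perturbed
lattices \cite{ESY} and on non-amenable graphs \cite{SY}. The best planar
upper bound we know of, even with extra randomness, is $C/r$, which gives the
logarithmic moments above for $\gamma>1$; see \cite{HPPS,AAH,LY}. To our
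knowledge the upper bound in Theorem~\ref{T:main}(i) and the sharp constant
in (ii) are new even for two colours.

We borrow several ideas. Dyadic transport goes back to Ajtai, Koml\'os and
Tusn\'ady \cite{AKT}; see also \cite{MT}. Our planar lower bound is a short
deduction from their theorem, and a closely related estimate is used in
\cite{HMO}. Rounding along nested finite sets is due to Marks and Unger
\cite{MU}, and is combined with extreme points in \cite{BKS}. One-ended
factor trees are used for matching in \cite{HP,HPPS}. Charges, and the role
of $\Z^q/\lattice$ on the line, come from \cite{AAH}.

\subsection{Further notation}

In any scheme, the intensities of the family types express $\lambda$ as a
non-negative combination of $V$, by mass transport. So only usable types
occur, and \emph{we delete all others from $V$}. Averaging over expressions
for $\lambda$, we may then fix
\[
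\lambda=\sum_j\gamma_jv^j\qquad\text{with all }\gamma_j>0 .
\]
Nothing is deleted in the underconstrained case. In the critical case a
supporting hyperplane gives a vector of {\bf charges} $\eta\ne0$ with
$\eta\cdot v=0$ for all remaining types $v$. Choosing a basis of $\lattice$
shows that
\begin{equation}\label{e:lattice}
w\in\operatorname{span}V\ \Longrightarrow\ w=\sum_jt_jv^j
\ \text{ with }|t_j|\le C|w|,\text{ and with }t_j\in\Z\text{ if }w\in\lattice .
\end{equation}
Constants $c,C>0$ depend only on $d,\lambda,V$ unless stated otherwise.
Since some colour cannot form a family alone, every scheme has
\begin{equation}\label{e:hole}
\P^*(X>r)\ge ce^{-Cr^d}.
\end{equation}
Conversely, suppose that outside an event $E$ all points of $[0,1)^d$ have
families of diameter at most $r$. Then H\"older's inequality gives
\begin{equation}\label{e:holder}
\P^*(X>r)\le C_\varepsilon\,\P(E)^{1-\varepsilon}\qquad(0<\varepsilon<1).
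\end{equation}

Any object that is a measurable equivariant function of $\Pi$ is called a
factor. Choices among finitely many options are made equivariantly, using the
lexicographic order. Cubes are half-open and axis-parallel, and $3Q$ is the
cube concentric with $Q$ with three times its side.

\paragraph{Structure of the paper.}
Section~\ref{s:transport} constructs fractional transports.
Section~\ref{s:factor} rounds them to factor matchings and proves
Theorem~\ref{T:factor}. Sections~\ref{s:critical} and~\ref{s:exp} prove the
two parts of Theorem~\ref{T:main}, and Section~\ref{s:pairs} proves
Theorem~\ref{T:pairs}. Some questions are collected in Section~\ref{s:open}.

\section{Transports}\label{s:transport}

A {\bf transport} for colour $i$ is a measure $\pi_i$ on $\R^d\times\R^d$
whose first marginal is $\Pi_i$ and whose second marginal has a density
$\rho_i$. Its tail is
\[
\tau_i(r)=\E\,\pi_i\{(x,y):x\in[0,1)^d,\ |x-y|>r\}.
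\]
A {\bf block} is a cube, in any position, whose side is one of
$1,2,4,\dots$. Put $\Delta(Q)=\|\Pi(Q)/|Q|-\lambda\|_\infty$. Let $\D$ be a
nested system of dyadic tilings by blocks, with translation-invariant law and
independent of $\Pi$.

All our transports have the following form. We partition $\R^d$ into blocks
of $\D$, called {\bf leaves}, and spread each point uniformly over its leaf.
This produces a density $\rho_i^*$. We then possibly let the mass make one
jump. Finally we average over $\D$, which yields a factor.

\subsection{Jumps}

For $\ell>0$, a bounded field $g:\R^d\to\R^d$ describes {\bf jumps of length
$\ell$}: mass of density $g_k(y)$ moves from $y$ to $y+\ell e_k$, or in the
opposite direction if $g_k(y)<0$. The departing density minus the arriving
density is
\[
\dv_\ell g(y)=\sum_k\big(g_k(y)-g_k(y-\ell e_k)\big).
\]
We use the following observation.
\begin{itemize}
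\item[$(*)$] Suppose that $\rho_i^*-\lambda_i$ is the sum of the divergences
of countably many jump fields, whose total arriving density $I$ satisfies
$I\le\lambda_i$. Then the jumps, together with unmoved mass of density
$\lambda_i-I$, couple $\rho_i^*(y)\,dy$ with $\lambda_i\,dy$.
\end{itemize}

Fix a colour $i$. For $Q\in\D$ of side $2s\ge2$, let $f_Q$ equal
$\Pi_i(Q')/|Q'|-\Pi_i(Q)/|Q|$ on each child $Q'$ of $Q$, and $0$ outside $Q$.

\begin{lemma}\label{L:jump}
For each power of two $\ell\le s$ there is a field $g_{Q,\ell}$, depending
linearly on $f_Q$, whose jumps stay in $Q$ and which satisfies
$\dv_\ell g_{Q,\ell}=f_Q$ and $|g_{Q,\ell}|\le C(s/\ell)\|f_Q\|_\infty$.
\end{lemma}

\begin{proof}
Expand $f_Q$ in a fixed basis of functions $1_{Q'}-1_{Q'+se_k}$, where $Q'$
and $Q'+se_k$ are children. Such a function is the divergence of
$e_k\sum_{0\le n<s/\ell}1_{Q'+n\ell e_k}$.
\end{proof}

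\subsection{Exponential tail}

Fix a small $\delta>0$ and an exponent $\beta\in\{0,5/4\}$, where $\beta=5/4$
is allowed only if $d\ge3$. A block $Q$ of side $s$ is {\bf $t$-bad} if
$1\le t\le s$ and $\Delta(Q)>\delta(t/s)^\beta$. Define
\[
U_t=\bigcup_{Q\ t\text{-bad}}3Q,\qquad R(x)=\inf\{t\ge1:x\notin U_t\}.
\]
The sets $U_t$ decrease in $t$ and do not depend on $\D$.

\begin{lemma}\label{L:bad}
For $S\ge t\ge C$, the probability that a given unit cube meets $3Q$ for some
$t$-bad $Q$ of side at least $S$ is at most $\exp(-ct^d(S/t)^{1/2})$. In
particular $R$ is almost surely locally bounded.
\end{lemma}

\begin{proof}
A block of side $s$ lies between two boxes with corners in $s^{-1}\Z^d$ and
volumes $s^d+O(s^{d-2})$. If it is $t$-bad, then in one of these boxes some
colour count differs from its mean by at least $ct^\beta s^{d-\beta}$. For a
given box this has probability at most $C\exp(-ct^d(s/t)^{d-2\beta})$, and
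$d-2\beta\ge1/2$. There are at most $s^C$ relevant boxes. Sum over $s\ge S$.
\end{proof}

\begin{prop}\label{P:transport}
There are factor transports with $|\rho_i-\lambda_i|\le\delta$ if $\beta=0$,
and $\rho_i=\lambda_i$ if $\beta=5/4$, such that for $\pi_i$-almost every
$(x,y)$,
\begin{equation}\label{e:support}
|x-y|\le CR(x),\qquad |x-y|\le C\sup\{R(w):|w-y|\le2R(y)\}.
\end{equation}
In particular $\tau_i(r)\le Ce^{-cr^d}$.
\end{prop}

\begin{proof}
For $Q\in\D$ of side $2s$, put $R_Q=\inf_QR$, and call $Q$ {\bf split} if
$s>2R_Q$. The parent of a split block is split, and every point lies in some
split block. Take the maximal non-split blocks as leaves. The side of a leaf
is at most $4R(w)$ for each $w$ in it. If $Q'$ is a child of a split block
$Q$, then $Q\subset3Q'$, and so
\begin{equation}\label{e:child}
\Delta(Q')\le\delta(R_Q/s)^\beta .
\end{equation}
Hence $|\rho_i^*-\lambda_i|\le\delta$. If $\beta=0$ we make no jumps and are
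done.

If $\beta=5/4$, then \eqref{e:child} gives
$\rho_i^*-\lambda_i=\sum_{Q\text{ split}}f_Q$. For each split $Q$ use the
field $g_{Q,\ell}$, with $\ell$ the power of two in $[R_Q,2R_Q)$. It is
bounded by $C\delta(R_Q/s)^{1/4}$. Along the chain of split blocks containing
a given point, $R_Q/s$ starts below $1/2$ and at least halves at each step.
So the total arriving density is at most $C\delta\le\lambda_i$, and $(*)$
applies.

Mass moves from $x$ to some $w$ in the same leaf. It then possibly jumps to
$y$ inside a split block $Q$, which contains that leaf. The jump has length
at most $2R_Q\le2\min(R(x),R(y))$. This gives \eqref{e:support}, and the tail
bound follows from Lemma~\ref{L:bad}.
\end{proof}

In the exponential regime we take $\beta=0$ if the problem is
underconstrained, and $\beta=5/4$ if it is critical. With $\delta$ small,
\eqref{e:lattice} then gives factor functions $\gamma_j(y)$ with
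\begin{equation}\label{e:rho}
\rho(y)=\sum_j\gamma_j(y)v^j,\qquad \gamma_j/2\le\gamma_j(y)\le2\gamma_j .
\end{equation}

\section{Factor matchings}\label{s:factor}

We now turn fractional objects into factor matchings. Families will be
assembled at the sites of a net, and rounding errors will be passed along a
tree.

\subsection{A net and a tree}

\begin{lemma}\label{L:tree}
For each $b>0$ there is a factor set $Z\subset\R^d$, whose elements are at
least $b$ apart, that comes within distance $b$ of every point of $\R^d$. If
$d\ge2$, there is a factor one-ended tree with vertex set $Z$ and edges of
length at most $6b$.
\end{lemma}

\begin{proof}
Let $Z'$ consist of the points of $\Pi$ with no other point within distance
$b$. Enumerate $\mathbb Q^d$ as $u_1,u_2,\dots$. At step $n$, add to $Z$ each
point of $Z'+u_n$ at distance at least $b$ from all those added earlier. The
result is as required; we call it a {\bf net} of spacing $b$.

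For $n\ge1$ take a net of spacing $b_n=100^{n^2}b$, and call the balls of
radius $b_n/3$ about its elements level $n$ balls. Keep such a ball if it is
at distance at least $10b$ from the boundaries of all balls of higher levels.
Kept balls are nested or disjoint, with boundaries at least $10b$ apart. The
origin is within $b_n/4$ of the $n$th net with probability at least $c$. It
is within $b_n$ of a boundary of higher level with probability at most
$C\sum_{k>n}b_n/b_k$, which tends to $0$. So with positive probability,
$B(0,b_n/12)$ lies in a kept ball for infinitely many $n$. By ergodicity,
almost surely every bounded set lies in a kept ball.

For a kept ball $B$, let $Z_B$ be the set of elements of $Z$ that lie in $B$
and in no smaller kept ball. Consider the points of $B$ at distance at least
$2b$ from $\partial B$ and from all smaller kept balls. They form a ball with
finitely many separated balls removed, which is connected since $d\ge2$. This
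region is within $b$ of $Z_B$ at each of its points, and each element of
$Z_B$ is within $2b$ of it. So $Z_B$ has a spanning tree with edges of length
at most $4b$. Join it to $Z_{B'}$ by one edge of length at most $6b$, where
$B'$ is the next kept ball containing $B$. We obtain a tree on $Z$ in which
each kept ball is attached to the rest by a single edge. It therefore has one
end.
\end{proof}

We call the elements of $Z$ {\bf sites}. The Voronoi cell $\Vor(z)$ of a site
has volume between $cb^d$ and $Cb^d$. The degrees of the tree are at most
some $D=D(d)$. Let $T_z$ be the finite set consisting of $z$ and its
descendants. Any two such sets are nested or disjoint, and every finite set
of sites lies in one of them.

\subsection{Rounding}

An {\bf assignment} is a factor function $\alpha(x,z)\ge0$ of a point $x$ and
a site $z$ with $\sum_z\alpha(x,z)=1$. Its {\bf loads} and tail are
\[
\mu_i(z)=\sum_{x\in\Pi_i}\alpha(x,z),\qquad
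\tau_\alpha(r)=\E\sum_{x\in[0,1)^d}\ \sum_{z:|x-z|>r}\alpha(x,z).
\]
We write $\mu_i(S)=\sum_{z\in S}\mu_i(z)$.

\begin{prop}\label{P:round}
Let $d\ge2$. There is $K_0=K_0(d,V)$ with the following property. Let
$\alpha$ be an assignment with $\mu(z)=\sum_jn_j(z)v^j$ for finite factor
functions $n_j\ge0$, and with $\mu_i(z)\ge K_0$ for all $i,z$. Then there is
a factor scheme, with each family attached to a site, such that:
\begin{enumerate}[label={\textup{(\alph*)}},nosep]
\item the number of families of type $v^j$ attached to $z$ lies in
$(n_j(z)-1,\,n_j(z)+D]$;
\item the family of $x$ is attached within distance $6b$ of a site $z$ with
$\alpha(x,z)>0$;
\item $\P^*(X>4r+12b)\le C\tau_\alpha(r)$ for $r\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Factor functions of $(x,z)$ are functions on the space of configurations with
a marked pair, modulo translations. Give this space the measure $\nu$ that
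records the expected number of pairs per unit volume. This measure, and the
similar ones below, have no atoms, since $\Pi$ is almost surely not a
translate of any fixed configuration. Let $E_0$ be the set of pairs with
$|x-z|\le1$, and $E_n$ the set with $2^{n-1}<|x-z|\le2^n$. Each has finite
measure. We shall make $\alpha$ integer-valued, without enlarging its support
or changing any $\int_{E_n}\alpha\,d\nu$.

\medskip\noindent\emph{Step 1: finite degrees.}
Consider the functions $\alpha'$ with values in $[0,1]$ that vanish where
$\alpha$ does, have $\sum_z\alpha'(x,z)\le1$, have loads at most those of
$\alpha$, and have the same integral as $\alpha$ over each $E_n$. They form a
non-empty convex subset of $L^\infty(\nu)$. It is weak-$*$ compact, since each
inequality can be tested on partial sums over $E_0\cup\dots\cup E_n$. The
total integral is that of $\alpha$, so by mass transport all the inequalities
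on sums are equalities. By the Krein--Milman theorem there is an extreme
point $\alpha'$.

For each colour, the bipartite graph of pairs with $\alpha'>0$ has no cycles.
Otherwise, for some $n$, there are cycles of diameter at most $2^n$ with all
weights above $2^{-n}$. Using a suitable translate of a net of spacing
$2^{n+3}$, choose a factor collection of disjoint such cycles with positive
intensity. Divide it into $n+2$ factor subcollections of positive intensity.
Alternately adding and subtracting a small constant around the cycles of one
subcollection preserves the row sums and the loads. It affects only the $n+1$
integrals over $E_0,\dots,E_n$. So some non-trivial combination of these
$n+2$ perturbations preserves all constraints, with either sign. This
contradicts extremality.

A finite forest has fewer edges than vertices. Applying this in large boxes
shows that the edges have finite intensity, so all degrees are finite.
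Replace $\alpha$ by $\alpha'$, and call $\{z:\alpha(x,z)>0\}$ the support of
$x$.

\medskip\noindent\emph{Step 2: batches.}
For a finite set $S$ of sites, let $S^+$ be the union of $S$ with all
supports that meet it. This is a finite set. For $n\ge|T_z|$, let $S_n(z)$ be
the largest set $T_w$ that contains $z$ and has at most $n$ elements. These
sets increase to $Z$. Choose $n_1<n_2<\cdots$ so that the condition
\[
S_{n_k}(z)\text{ is defined and }S_{n_k}(z)^+\subset S_{n_{k+1}}(z)
\]
fails for a proportion at most $2^{-k}$ of the sites. Call $S_{n_k}(z)$ a
{\bf tile} if the condition holds for $k$ and all larger indices. By
Borel--Cantelli, every finite set of sites lies in a tile. If $S\subsetneq
S'$ are tiles, then $S^+\subset S'$.

The {\bf batch} of a tile $S$ is the finite set of points for which $S$ is
the smallest tile containing the support. Say that $x$ {\bf crosses} $T_z$ if
its support meets both $T_z$ and the complement of $T_z$. Let $S$ be the
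smallest tile containing $T_z$, and $S'$ the next larger tile. If $x$ crosses
$T_z$, its support lies in $S^+\subset S'$, and every tile containing its
support contains $T_z$. So the points that cross $T_z$ lie in the batches of
$S$ and $S'$.

\medskip\noindent\emph{Step 3: assigning whole points.}
Fix a batch and a colour. View $\alpha$ as a flow from the points to the
sites, continued along the tree to the top of the tile. A flow polytope with
integer bounds has integer vertices. Hence on this batch $\alpha$ is a convex
combination of $\{0,1\}$-valued assignments, supported within its support,
each of which changes the load of every $T_z$ by less than $1$. Choosing one
at random with these weights preserves the expected integral over each $E_n$.

The choice can be made deterministic by the theorem of Dvoretzky, Wald and
Wolfowitz \cite{DWW}. It says that, on a finite non-atomic measure space, a
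randomized choice among finitely many options can be replaced by a measurable
choice with the same integrals of finitely many given integrable payoffs.
Apply it separately to the batches with given numbers of points and sites and
a given largest class $E_n$. The payoffs are the numbers of assigned pairs in
$E_0,\dots,E_n$, and the indicator of using an option of weight zero.

We obtain a factor map $\sigma$ from points to sites with
$\alpha(x,\sigma(x))>0$ and $\tau_\sigma(2r)\le\tau_\alpha(r)$ for $r\ge1$.
Let $\mu^\sigma$ denote its loads. A batch in which no point crosses $T_z$
does not change the load of $T_z$. So Step 2 gives
\begin{equation}\label{e:disc}
|\mu_i^\sigma(T_z)-\mu_i(T_z)|<2\qquad\text{for all }i,z .
\end{equation}

\noindent\emph{Step 4: forming families.}
Define integers $N_j(z)$ by requiring
\[
\sum_{w\in T_z}N_j(w)=\Big\lfloor\sum_{w\in T_z}n_j(w)\Big\rfloor
\qquad\text{for all }z .
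\]
They are non-negative and lie in the interval in (a). By \eqref{e:disc}, the
integer
\[
\varphi_i(z)=\mu_i^\sigma(T_z)-\sum_{w\in T_z}\sum_jN_j(w)v^j_i
\]
has absolute value at most $2+\sum_jv^j_i$. Pass $\varphi_i(z)$ points of
colour $i$ from $z$ to its parent, or in the reverse direction if this number
is negative. By \eqref{e:disc}, each site starts with at least $K_0-2(D+1)$
points of each colour. So for $K_0$ large, no point needs to be passed twice.
Afterwards $z$ holds a set of type $\sum_jN_j(z)v^j$, which we divide into
families. This gives (a) and (b). A family of diameter above $4r+12b$
contains a point with $|x-\sigma(x)|>2r$, and (c) follows.
\end{proof}

Given transports $\pi_i$, put
\begin{equation}\label{e:alpha}
\alpha(x,z)=\pi_i(\{x\}\times\Vor(z))\qquad(x\in\Pi_i).
\end{equation}
Then $\tau_\alpha(r+b)\le\sum_i\tau_i(r)$. If \eqref{e:rho} holds and $b$ is
a large enough constant, Proposition~\ref{P:round} applies with
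$n_j(z)=\int_{\Vor(z)}\gamma_j(y)\,dy\in[2,C]$.

\begin{proof}[Proof of Theorem~\ref{T:factor}]
Take the transports of Proposition~\ref{P:transport} with $\beta=0$ and
$\delta<\min_i\lambda_i/2$, and let $\alpha$ be as in \eqref{e:alpha}. Given
the scheme $\M$, define
\[
\bar\alpha(x,z)=\E\Big[\frac1{|\M(x)|}\sum_{x'\in\M(x)}\alpha(x',z)\ \Big|\ \Pi\Big].
\]
All members of a family send the same mass to $z$. So the load vector of
$\bar\alpha$ is a non-negative combination of $V$, with factor coefficients.
Each load is at least that of $\alpha$ divided by the largest family size,
and hence at least $K_0$ if $b$ is large. Moreover
\[
\tau_{\bar\alpha}(2r+b)\le C\P^*(X>r)+Ce^{-cr^d}.
\]
By \eqref{e:hole}, the last term is at most $C\P^*(X>\varepsilon r)$ for a
small constant $\varepsilon$. Proposition~\ref{P:round}(c) now gives the
result for large $r$, and \eqref{e:hole} gives it for bounded $r$.
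\end{proof}

\section{The critical case in the plane}\label{s:critical}

\subsection{Upper bound: constructing a matching}

In the plane, each dyadic scale demands a flux of order $1$. Serving each
scale with jumps of its own length gives the tail $1/r$. However, the fluxes
of $N$ consecutive scales are orthogonal, so their sum has order only
$\sqrt N$. We add them first, and then share the sum among $N/2$ shorter jump
lengths.

\begin{prop}\label{P:planar}
If $d=2$, there are factor transports with $\rho_i=\lambda_i$ and
$\tau_i(r)\le C/(r\sqrt{\log r})$ for $r\ge2$.
\end{prop}

\begin{proof}
Fix $i$ and put $L_n=2^{2^n}$. For each of the $2^{n-1}$ powers of two $\ell$
in $(L_{n-1},L_n]$, define
\[
G_\ell=2^{1-n}\sum_Qg_{Q,\ell},
\]
where the sum is over $Q\in\D$ of side $2s$ with $L_n\le s<L_{n+1}$. Then
$\sum_\ell\dv_\ell G_\ell$, over these $\ell$, is the average density of
$\Pi_i$ on squares of side $L_n$ minus that on squares of side $L_{n+1}$.

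At a given location $y$, the sum defining $G_\ell(y)$ has $2^n$ terms. They
are orthogonal, because $f_Q$ has mean zero given $\D$ and the counts in all
squares of $\D$ at least as large as $Q$. As $\E\|f_Q\|_\infty^2\le C/s^2$,
each term has second moment at most $C/\ell^2$. Therefore
\begin{equation}\label{e:flux}
\E|G_\ell(y)|\le\frac{C2^{-n/2}}{\ell}\le\frac{C}{\ell\sqrt{\log\ell}} .
\end{equation}

To apply $(*)$ we must avoid places where these fields are large. Let $n_0$
be a large constant. For $n\ge n_0$, call a square of $\D$ of side $L_{n+1}$
{\bf wild} if it contains some $Q\in\D$, of side $s\in[L_n,L_{n+1}]$, with
$\Delta(Q)>L_n^{1/4}/s$. By Chernoff's bound this has probability at most
$CL_{n+1}^2\exp(-cL_n^{1/2})$. So each location lies in only finitely many
wild squares. As leaves, take the maximal members of the collection of all
wild squares and all squares of side $L_{n_0}$.

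For $n\ge n_0$ and $\ell\in(L_{n-1},L_n]$, use $G_\ell$ only on those squares
of side $L_{n+1}$ that are not contained in a leaf. These are not wild, so
there $|G_\ell|\le CL_n^{1/4}/\ell$. Summing over $\ell>L_{n-1}=L_n^{1/2}$
and then over $n$, the total arriving density is at most
$C\sum_{n\ge n_0}L_n^{-1/4}\le\lambda_i$. The divergences telescope to
$\rho_i^*-\lambda_i$, so $(*)$ applies.

By Cauchy--Schwarz and the bound on wild squares, the mass per unit area in
leaves of diameter above $r/2$ is $O(r^{-2})$. By \eqref{e:flux}, the mass
per unit area that jumps further than $r/2$ is $O(1/(r\sqrt{\log r}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i), upper bound]
The transports of Proposition~\ref{P:planar} satisfy \eqref{e:rho} with
$\gamma_j(y)=\gamma_j$. Apply Proposition~\ref{P:round} to the assignment
\eqref{e:alpha}.
\end{proof}

\subsection{Lower bound}

We use the following form of the theorem of \cite{AKT}. The expected
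$1$-Wasserstein distance between the uniform measure on the unit square and
the empirical measure of $n$ independent uniform points is at least
$c\sqrt{(\log n)/n}$.

\begin{proof}[Proof of Theorem~\ref{T:main}(i), lower bound]
By \eqref{e:hole} we may assume that $r$ is large. Let $Q=[0,r)^2$, write
$\eta(x)$ for the charge of the colour of $x$, and pick $i$ with
$\eta_i\ne0$. Condition on $\Pi_i(Q)$ and apply Kantorovich duality. This
gives a $1$-Lipschitz function $\phi$ on $Q$, depending only on $\Pi_i$, with
$\int_Q\phi=0$ and
\[
\E\sum_{x\in\Pi_i\cap Q}\eta_i\phi(x)\ge cr^2\sqrt{\log r}.
\]
The other colours are independent of $\phi$, so they contribute mean zero.
Thus the same bound holds for $\E\sum_{x\in Q}\eta(x)\phi(x)$, summed over
all points.

Every family has charge zero, so a family $F\subset Q$ contributes at most
$C\diam F$ to this sum. In expectation these families contribute at most
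$Cr^2\,\E^*\min(X,r)$. Every other point of $Q$ contributes at most $Cr$,
since $|\phi|\le2r$. The expected number of such points is at most
\[
C\int_Q\P^*\big(X\ge\operatorname{dist}(y,\partial Q)\big)\,dy
\le Cr\,\E^*\min(X,r).
\]
Hence $\E^*\min(X,r)\ge c\sqrt{\log r}$, as required.
\end{proof}

\section{The exponential regime}\label{s:exp}

We define $a$ as the exponential rate of a local obstruction, which gives the
lower bound. For the upper bound we start from a matching with the wrong
constant and repair it in bounded regions. The main point is that any local
solution can be glued into that matching at a negligible cost in diameter.

\subsection{The constant and the lower bound}

A {\bf packing} is a finite collection of disjoint families with allowed
types. When $d=1$ there is an extra invariant, with values in the finite
group $\Gamma=\Z^q/\lattice$. The {\bf phase} of a packing at $y$ is the
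class in $\Gamma$ of the type of the set of points $x\le y$ whose families
contain a point beyond $y$. If the packing covers all points in $(y,y']$, its
phases at $y'$ and $y$ differ by $\Pi(y,y']$.

A cube $W$ is {\bf $r$-coverable} if some packing, with all diameters at most
$r$, covers all points in $W$. When $d=1$ we require such a packing for every
prescribed phase at the centre of $W$. For $L\ge1$ put
\[
p(L,r)=\P\big([-Lr,Lr)^d\text{ is not $r$-coverable}\big).
\]
This is non-decreasing in $L$. Let $a^-(L)$ and $a^+(L)$ be the lower and
upper limits of $-r^{-d}\log p(L,r)$ as $r\to\infty$.

For a large integer $m$ put $h=r/m$, and call the cubes of the grid $h\Z^d$
{\bf cells}. The {\bf shape} $f$ of a family lists its colour counts
$f(\xi)\in\N^q$ in each cell $\xi$. A shape is {\bf short} if the union of
the cells it occupies has diameter at most $r$. Every family of diameter at
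most $r'=r(1-2\sqrt d/m)$ has a short shape.

\begin{lemma}\label{L:rate}
We have $\inf_La^-(L)=\inf_La^+(L)<\infty$. We define $a$ to be this number.
\end{lemma}

\begin{proof}
Fix integers $L,m$ and let $W=[-Lr,Lr)^d$. Let $E$ be the event that $W$
cannot be covered by families with short shapes (for some phase, if $d=1$).
Then
\begin{equation}\label{e:sandwich}
p(L,r)\le\P(E)\le p(Lr/r',r').
\end{equation}
Let $Y$ be the vector of colour counts in the cells within distance $r$ of
$W$. A covering exists exactly when $Y$ is a sum of short shapes and of unit
vectors belonging to cells outside $W$, subject to a congruence if $d=1$.
Thus $E=\{Y\in\mathcal S\}$, where $\mathcal S$ does not depend on $r$ and is
definable in Presburger arithmetic. It is non-empty, since some colour cannot
form a family alone. By the theorem of Ginsburg and Spanier \cite{GS}, such a
set is a finite union of sets $y_0+\N y_1+\dots+\N y_n$ with non-negative
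integer vectors $y_l$.

The coordinates of $Y$ are independent Poisson variables with means
proportional to $r^d$. For each set in the union, the probability that it
contains $Y$ has an exponential rate, equal to the infimum of the Poisson
rate function over the cone generated by $y_1,\dots,y_n$. Indeed, the upper
bound is Cram\'er's, and the lower bound is Stirling's formula at the vectors
$y_0+\sum_l\lfloor r^dt_l\rfloor y_l$ with $t_l\ge0$.

So $-r^{-d}\log\P(E)$ has a finite limit. By \eqref{e:sandwich}, this limit
lies between $(1-2\sqrt d/m)^d\inf_{L'}a^+(L')$ and $a^-(L)$. Let
$m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii), lower bound]
By Lemma~\ref{L:rate}, it suffices to show that every scheme satisfies
\begin{equation}\label{e:lower}
\P^*(X>r)\ge c\,p(L,r)/(Lr)^d\qquad(L,r\ge1).
\end{equation}
For $d\ge2$ this is a first moment bound, because a cube that is not
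$r$-coverable contains a point whose family has diameter above $r$.

For $d=1$, write $p=p(L,r)$. Place $n$ translates of $[-Lr,Lr)$ in an
interval $I=(0,CnLr]$, so that their $r$-neighbourhoods are disjoint and each
is preceded by a gap of length $1$. Suppose that no point of $I$ has a family
of diameter above $r$. Then for some $g\in\Gamma$, each translate can be
covered with phase $g+\Pi(0,y]$ at its centre $y$.

Fix $g$ and reveal the translates from left to right. Each has a forbidden
phase with probability $p$, depending only on its $r$-neighbourhood. The
count in the preceding gap is independent of that neighbourhood and of the
past, and it produces the forbidden phase with probability at least $c$. So
our supposition has probability at most $|\Gamma|(1-cp)^n$. This is at most
$1/2$ for $n=\lceil C/p\rceil$, and \eqref{e:lower} follows.
\end{proof}

\subsection{A first matching}

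\begin{prop}\label{P:base}
There are a scheme $\M_0$ and a constant $C_0$ with the following property.
If $A$ is a cube of side $h\ge C_0^2$ and $3A\cap U_{h/C_0}=\emptyset$, then
$A$ is {\bf regular}, meaning that:
\begin{itemize}[nosep]
\item every family of $\M_0$ that meets $A$ has diameter at most $h$;
\item $A$ contains at most $C_0h^d$ points;
\item $A$ contains at least $h^d/C_0$ families of $\M_0$ of each type.
\end{itemize}
The scheme is a factor if $d\ge2$ or $\lattice=\Z^q$.
\end{prop}

\begin{proof}
Use the transports of Proposition~\ref{P:transport} and a net of large
constant spacing $b$. Put $t=h/C_0$, so that $R\le t$ on $3A$. We shall
attach between $1$ and $C$ families of each type to each site. We shall also
ensure that a point is within $Ct$ of its site whenever either of them lies
within $h/2$ of $A$. Regularity then follows if $C_0$ is large. For $d\ge2$,
both properties follow from Proposition~\ref{P:round}(a),(b) applied to
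\eqref{e:alpha}, together with \eqref{e:support}.

Let $d=1$, so that $\beta=0$. Take a stationary $\Gamma$-valued process $g$
with $g(y')-g(y)=\Pi(y,y']$, by choosing $g(0)$ uniformly and independently
of $\Pi$. No randomness is needed if $\Gamma$ is trivial. Let $F_i(y)$ be the
net mass that $\pi_i$ moves rightwards across $y$. At each endpoint $y$ of a
Voronoi cell, choose $w(y)\in\Z^q$ in the class $g(y)$ and within a constant
distance of $F(y)$. For a Voronoi cell $(y,y']$, the vector
\[
\Pi(y,y']+w(y)-w(y')
\]
lies in $\lattice$. It is within a constant, independent of $b$, of
$\int_y^{y'}\rho$. By \eqref{e:lattice} and \eqref{e:rho}, for large $b$ it
equals $\sum_jN_jv^j$ with integers $1\le N_j\le C$. Cut the ordered points
of colour $i$ at $w_i(y)$ places to the left of each endpoint $y$ (to the
right if $w_i(y)<0$). Attach the points between consecutive cuts to the
corresponding site, and divide them into families.

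Suppose that $y\in3A$. The leaf containing $y$ has length at most $4t$, so
$|w_i(y)|\le Ct$. No block adjacent to $y$ is $t$-bad, so such a block of
length $s\ge t$ has at least $cs$ points of each colour. Hence the cuts
belonging to $y$ are within $Ct$ of $y$, as needed.
\end{proof}

By Lemma~\ref{L:bad} and \eqref{e:holder}, the tail of $\M_0$ is at most
$Ce^{-cr^d}$. Together with \eqref{e:lower}, this shows that $a>0$.

\subsection{Gluing}

As before, $h=r/m$. For positive integers $K$ and $s$, a {\bf window} is a
cube of half-side $2^{K+3}sh$ centred at a point of $h\Z^d$. Its {\bf core}
is the concentric cube of half-side $sh$.

\begin{lemma}\label{L:glue}
For each $m$ there are $K$ and $s_0$ such that the following holds for all
$s\ge s_0$ and $r\ge r_0(m,s)$. Let $W$ be an $r$-coverable window in which
every cell outside the core is regular. Suppose that all families of $\M_0$
meeting $W$ have diameter at most $sh/4$. Then the points of the families of
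$\M_0$ contained in $W$ can be repartitioned into allowed families of
diameter at most $r+4\sqrt d\,h$.
\end{lemma}

The idea is to interpolate between the covering and $\M_0$ over $K$ dyadic
shells. The resulting errors are corrected by moving a small fraction of the
points into adjacent cells.

\begin{proof}
Let $n_0(f)$ count the families of shape $f$ in $\M_0$ that are contained in
$W$. Let $n_1(f)$ count those in a covering of $W$ with diameters at most
$r$. If $d=1$, choose the covering so that the two packings have the same
phase at the centre. We consider only shapes that occur in one of the two
packings. Put $Y=\sum_fn_0(f)f$.

Let $\|\xi\|$ be the sup-norm distance between the centres of the cell $\xi$
and of $W$, in units of $h$. Take $s_0\ge4m$. Then the cells of any shape are
within $s/2$ of one another in these units, and
\begin{equation}\label{e:both}
\sum_fn_0(f)f(\xi)=\sum_fn_1(f)f(\xi)=\Pi(\xi)
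\qquad\text{if }\|\xi\|<2^{K+2}s .
\end{equation}
For $1\le k\le K+1$ let $S_k=\{\xi:2^ks<\|\xi\|<2^{k+1}s\}$, and let $S$ be
the union of these shells. Cells sharing a face are adjacent. Each shell is
connected if $d\ge2$, and has two components if $d=1$. A flow is an
antisymmetric $\R^q$-valued function on pairs of adjacent cells, and $\dv$
denotes net outflow.

\medskip\noindent\emph{Step 1: interpolation.}
Let $\theta_k(\xi)$ equal $1$ for $\|\xi\|\le\frac542^ks$ and $0$ for
$\|\xi\|\ge\frac742^ks$, and be linear in $\|\xi\|$ in between. Let
$\theta_k(f)$ be its value at the first cell of $f$. Define
\[
\theta=\frac1K\sum_{k=1}^K\theta_k,\qquad n=\theta n_1+(1-\theta)n_0 .
\]
Then $Y-\sum_fn(f)f=\sum_{k=1}^K\epsilon_k$, where
\[
\epsilon_k=\frac1K\sum_f\theta_k(f)\big(n_0(f)-n_1(f)\big)f .
\]
By \eqref{e:both}, $\epsilon_k$ vanishes outside $S_k$. For $\xi\in S_k$,
\eqref{e:both} lets us replace $\theta_k(f)$ by $\theta_k(f)-\theta_k(\xi)$
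in the formula for $\epsilon_k(\xi)$. By regularity, shapes through $\xi$
extend at most $m+1$ cells from it, and $\xi$ has at most $C_0h^d$ points.
Therefore
\begin{equation}\label{e:error}
|\epsilon_k(\xi)|\le\frac{Cmh^d}{K2^ks}.
\end{equation}

\noindent\emph{Step 2: real corrections.}
The sum of $\epsilon_k$ over each component of $S_k$ lies in
$\operatorname{span}V$. For $d\ge2$ this is because it is a combination of
types. For $d=1$ the span is all of $\R^q$. Write this sum as $\sum_jt_jv^j$,
using \eqref{e:lattice}. In the adjacent component of $S_{k+1}$, share the
amount $t_j$ equally among the shapes of type $v^j$ that occupy a single
cell, and add the shares to $n$.

Each such shape had $n(f)\ge h^d/(C_0K)$, by regularity and because
$\theta\le1-1/K$ there. It changes by at most $Cmh^d/(Ks)$. So it retains at
least half of that lower bound if $s_0$ is a large multiple of $m$.

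What remains of $\epsilon_k$ has sum zero on each component of $S_k\cup
S_{k+1}$, and still obeys a bound of the form \eqref{e:error}. On such a
component, a function with sum zero and bounded by $B$ is the divergence of a
flow bounded by $C2^ksB$. For a box with sides of order $2^ks$, this follows
by averaging along one coordinate direction at a time. The component is a
union of at most $2d$ such boxes, connected through overlaps of comparable
volume, and totals can be transferred through the overlaps. Each edge is used
for at most two values of $k$. We thus obtain a flow $\varphi$ within $S$
such that
\begin{equation}\label{e:balance}
Y=\sum_fn(f)f+\dv\varphi,\qquad|\varphi|\le Cmh^d/K .
\end{equation}
The constant $C$ does not depend on $m$, $K$ or $s$.

\medskip\noindent\emph{Step 3: integer corrections.}
Round $n$ down to integers, and round $\varphi$ to an integer flow. This
creates an integer error in \eqref{e:balance}, supported in $S$ and bounded
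independently of $r$. Its sum over each component of $S$ lies in $\lattice$.
For $d\ge2$, this sum is $\sum_f(n_0(f)-n(f))\operatorname{type}(f)$. For
$d=1$, shapes lying on one side of the centre contribute elements of
$\lattice$. Shapes crossing the centre have $n=n_1$, so their total
contribution lies in $\lattice$ because the phases agree.

Absorb each sum, by \eqref{e:lattice}, into the single-cell shapes of one
cell of $S_{K+1}$. The remaining error is the divergence of an integer flow
on a spanning tree of each component. All these changes are bounded
independently of $r$. So for large $r$, \eqref{e:balance} holds with integer
$\varphi$ and non-negative integer $n$, after increasing $C$.

\medskip\noindent\emph{Step 4: forming families.}
Each cell of $S$ has at least $h^d/C_0$ points of each colour. Take $K$ to be
a large multiple of $m$, so that this exceeds $2d\max|\varphi|$. Then we can
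reassign points to adjacent cells as $\varphi$ prescribes, with no point
reassigned twice. The new counts are $\sum_fn(f)f$, and we form $n(f)$
families according to each shape $f$.

Every shape used is that of a family of diameter at most $r$. Indeed, it
comes either from the covering or from a family of $\M_0$ that meets a
regular cell. Each point of a new family is within $2\sqrt d\,h$ of the
corresponding point of that family, which gives the bound.
\end{proof}

\subsection{Upper bound: repairing the matching}

For each {\bf level} $t\in\{1,2,4,\dots\}$, let $H_t$ be the open
$t^2$-neighbourhood of $U_{\sqrt t}$. An {\bf island} of level $t$ is a
component of $H_t$ that meets $U_t$ and has diameter at most $t^{7d}$. By
Lemma~\ref{L:bad} and Borel--Cantelli, each bounded set meets islands of only
finitely many levels. The {\bf zone} of an island is the part of it that lies
in no island of higher level. Zones are bounded and disjoint.

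In each zone, take the families of $\M_0$ contained in it, and repartition
their points into allowed families so as to minimize the largest diameter.
Leave all other families unchanged. This defines a scheme $\M$, which is a
factor whenever $\M_0$ is. Note that $\M$ does not depend on $m$ or $r$.

\begin{proof}[Proof of Theorem~\ref{T:main}(ii), upper bound]
Fix $m$ and let $r$ be large. In this proof constants may depend on $m$. Put
$h=r/m$ and $u=h/C_0$, and let $t_0$ be the level in $(u/2,u]$. Let
$\Lambda=B(0,r^{11d})$. For constants $J$ and $L$ to be chosen, let $G$ be
the event that all of the following hold.
\begin{enumerate}[label={(G\arabic*)}]
\item No island of level above $r^{3/2}$ meets $2\Lambda$.
\item Every component of $H_{t_0}$ that meets $\Lambda$ has diameter at most
$t_0^{7d}$.
\item The set $U_u\cap2\Lambda$ is covered by $J$ balls of radius $Jr$, and
$U_{Jr}\cap2\Lambda=\emptyset$.
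\item Every cube of half-side $Lr$ centred in $h\Z^d\cap\Lambda$ is
$r$-coverable.
\end{enumerate}

We first bound the probability of failure. For $S\ge t\ge C$, the probability
that $U_t\cap3\Lambda$ cannot be covered by $n$ balls of radius $CS$ is at
most
\begin{equation}\label{e:cover}
r^C\exp\big(-ct^d(S/t)^{1/2}\big)+\big(r^Ce^{-ct^d}\big)^n .
\end{equation}
The first term accounts for $t$-bad blocks of side at least $S$, by
Lemma~\ref{L:bad}. If there are none and the covering fails, then there are
$n$ unit lattice cubes, far apart on the scale $S$, each meeting $3Q$ for a
$t$-bad $Q$ of side below $S$. These $n$ events are independent, which gives
the second term.

Apply \eqref{e:cover} with $t=\sqrt{t_0}$, $S=r^{4d}$ and $n=\lceil
r^{2d}\rceil$. Outside an event of probability $e^{-cr^{2d}}$, all components
in (G2) have diameter at most $Cr^{6d}\le t_0^{7d}$. Next apply it with
$t=u$, $S$ a large multiple of $r$, and $n$ a large constant. Together with
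Lemma~\ref{L:bad}, this lets us fix $J$ so that (G3) fails with probability
at most $e^{-ar^d}$. By Lemma~\ref{L:bad}, (G1) fails with probability at
most $\exp(-cr^{3d/2})$. Finally, (G4) fails with probability at most
$r^Cp(L,r)$, and $a^-(L)\ge a$. So for each fixed $L$,
\begin{equation}\label{e:G}
\P(G^c)\le e^{-ar^d+o(r^d)} .
\end{equation}

Now assume $G$. We claim that
\begin{equation}\label{e:zone}
\text{for each }w\in U_u\cap\Lambda,\text{ the ball }B(w,r^{3/2})
\text{ lies in a single zone.}
\end{equation}
For every level $t\in[t_0,r^{3/2}]$ we have $\sqrt t\le u$ and $t^2\ge
r^{3/2}$, so the ball lies in one component of $H_t$. For $t=t_0$ this
component is an island, by (G2). No island of level above $r^{3/2}$ meets the
ball, by (G1). This proves \eqref{e:zone}.

By Proposition~\ref{P:base}, each irregular cell is within $\sqrt d\,h$ of
$U_u$. By the same proposition and (G3), families of $\M_0$ that meet
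$\Lambda$ have diameter at most $C_0Jr$.

Let $x$ be a point in $[0,1)^d$. If $\M_0(x)$ is not contained in a zone,
then by \eqref{e:zone} the cell of $x$ is regular. So $\M(x)=\M_0(x)$ has
diameter at most $h$. Otherwise $\M_0(x)$ lies in a zone $O$, and
$O\subset\frac12\Lambda$ by (G1). We show that the families in $O$ can be
repartitioned with diameters at most $r+4\sqrt d\,h$.

By \eqref{e:zone}, every irregular cell meeting $O$ is within $\sqrt d\,h$ of
$U_u\cap O$. By (G3), these cells are covered by the cores of at most $J$
windows, each centred within $\sqrt d\,h$ of $U_u\cap O$. We may give the
windows a common parameter $s\ge\max(s_0,4C_0Jm)$ that depends only on $m$
and $J$. While two of the windows meet, discard one of them and multiply $s$
by $2^{K+5}$ for all the others. The new cores contain the old ones. After at
most $J$ steps the windows are disjoint, and their half-side is at most $Lr$
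for some $L=L(m,J)$. We use this $L$ in (G4).

The windows lie in $O$ by \eqref{e:zone}, and each satisfies the hypotheses
of Lemma~\ref{L:glue}. Repartition each of them by that lemma. A family in
$O$ that is contained in no window meets no core, so it has diameter at most
$h$. This gives the required repartition.

Thus on $G$ we have $\diam\M(x)\le r(1+4\sqrt d/m)$ for all points
$x\in[0,1)^d$. By \eqref{e:holder} and \eqref{e:G},
\[
\limsup_{r\to\infty}r^{-d}\log\P^*(X>r)\le-a\,(1+4\sqrt d/m)^{-d}.
\]
Since $\M$ does not depend on $m$, we may let $m\to\infty$.
\end{proof}

\section{Multicoloured pair matchings}\label{s:pairs}

We use the following form of Tutte's theorem \cite{Tutte}. If no matching of
a finite graph covers a given set of vertices, then there is a vertex set $S$
whose deletion leaves more than $|S|$ components inside the given set. To
deduce it from the usual form, join all the other vertices to one another,
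adding one more if needed for parity.

\begin{proof}[Proof of Theorem~\ref{T:pairs}]
Put $\kappa=\min_i\sum_{j\sim i}\lambda_j$. A point of colour $i$ may have no
possible partner within distance $r$, so $a\le\kappa\omega_d$. For the
converse it suffices, by \eqref{e:sandwich}, to show for fixed $L,m$ that the
event $E$ there satisfies
\begin{equation}\label{e:pairs}
\P(E)\le r^Ce^{-\kappa\omega_dr'^d}.
\end{equation}

A {\bf class} is a pair consisting of a colour and a cell within distance $r$
of $W$. The number $N$ of classes does not depend on $r$. Two classes,
possibly equal, are adjacent if together they form a short shape of allowed
type. Join two distinct points if their classes are adjacent. For a set
$\mathcal A$ of classes, let $Y(\mathcal A)$ be its number of points and
$\nu(\mathcal A)=\E Y(\mathcal A)$.

On $E$, take $S$ as in Tutte's theorem for the points in $W$. Consider a
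component that has at least two vertices, or a vertex in a self-adjacent
class. It contains all undeleted points of each class it meets, so there are
at most $N$ such components. The other components in $W$ are isolated points.
Let $\mathcal A$ be the set of their classes, and $\mathcal B$ the set of
classes adjacent to $\mathcal A$. All points of $\mathcal B$ lie in $S$, so
$\mathcal A\cap\mathcal B=\emptyset$ and
\[
Y(\mathcal B)\le|S|<Y(\mathcal A)+N .
\]
There are boundedly many sets of classes, so we may bound the probability for
each choice separately.

Suppose first that $\mathcal A$ is empty, so that $|S|<N$. Take a component
inside $W$, and let $A$ be the union of the cells it meets. Consider a cell
outside $A$ that comes within $r'$ of $A$. For some colour $j$, all its
points with colours $i\sim j$ lie in $S$. By the Brunn--Minkowski inequality
these cells have total volume at least $\omega_dr'^d$. So some set of classes
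with mean count at least $\kappa\omega_dr'^d$ has fewer than $N$ points. The
probability of this obeys \eqref{e:pairs}.

Now suppose that $\mathcal A$ is non-empty. We show that
\begin{equation}\label{e:BM}
\sqrt{\nu(\mathcal B)}\ge\sqrt{\nu(\mathcal A)}+\sqrt{\kappa\omega_dr'^d}.
\end{equation}
This suffices, because Chernoff's bound then gives
\[
\P\big(Y(\mathcal B)<Y(\mathcal A)+N\big)
\le C\exp\Big(-\big(\sqrt{\nu(\mathcal B)}-\sqrt{\nu(\mathcal A)}\big)^2\Big).
\]
Measure $\nu$ in units of $\omega_dr'^d$. Let the cells of colour $j$ in
$\mathcal A$ have total volume $\omega_d(s_jr')^d$. Let $I$ be the set of
colours $i$ with $i\sim j$ for some $j$ having $s_j>0$. For $i\in I$ put
$u_i=\max_{j\sim i}s_j$, and set
\[
P=\sum_{i\in I}\lambda_iu_i^d,\qquad Q=\sum_{i\in I}\lambda_iu_i^{d/2}.
\]
Since $\lambda\in\cone(V)$, there is a symmetric non-negative matrix
$(w_{ij})$, supported on pairs $i\sim j$, with row sums $\lambda_i$. Hence
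$P\ge\sum_{i,j}w_{ij}s_j^d=\nu(\mathcal A)$. Let $s=\max_js_j$. Every
neighbour $i$ of a maximizing colour has $u_i=s$, so $Q\ge\kappa s^{d/2}$.
Also $P\le s^{d/2}Q$, and therefore $Q\ge\sqrt{\kappa P}$. By
Brunn--Minkowski, and since $(u+1)^{d/2}\ge u^{d/2}+1$ for $d\ge2$,
\[
\nu(\mathcal B)\ge\sum_{i\in I}\lambda_i(u_i+1)^d\ge P+2Q+\kappa
\ge\big(\sqrt P+\sqrt\kappa\big)^2 .
\]
This proves \eqref{e:BM}.
\end{proof}

\section{Open questions}\label{s:open}

\paragraph{The value of the constant.}
Lemma~\ref{L:rate} describes $a$ as a limit of finite-dimensional variational
problems. Is there a closed formula when families can have more than two
points? For which $V$ and $\lambda$ is an empty region the most likely
obstruction?

\paragraph{The planar constant.}
What is the least value of $\limsup_{r\to\infty}r\sqrt{\log r}\,\P^*(X>r)$
for two colours in the plane? Is it the same for factors as for general
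schemes?

\paragraph{Infinitely many types.}
Lemmas~\ref{L:rate} and~\ref{L:glue} use the finiteness of $V$. Does a sharp
exponential rate exist when $V$ is infinite?

\end{document}
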